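\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Where echolocation fails on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe the failure of echolocation on closed hyperbolic surfaces.
Cospectral, non-similar points occur for some hyperbolic metric on every
closed surface of negative Euler characteristic, including genus two.
In every genus $g\geq7$ we construct $g+2$ mutually cospectral points, no
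two of which are similar, and we show that a cospectral set has at most
$Cg^3$ points. We also prove that every closed orientable hyperbolic
surface has only finitely many cospectral, non-similar pairs. On
non-orientable surfaces such pairs can run along closed geodesics, and
there are no other infinite families.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected Riemannian manifold, and let $\{e_j\}$ be a
real orthonormal basis of $L^2(M)$ with $-\Delta e_j=\lambda_j^2e_j$. To a
point $x\in M$ one attaches the pointwise Weyl counting function
\[
 N_x(\lambda)=\sum_{\lambda_j\leq\lambda}|e_j(x)|^2 .
\]
Points $x,y$ are \emph{cospectral} when $N_x=N_y$, and \emph{similar} when
they lie in one orbit of $\Isom(M)$. The echolocation problem of Wyman and
Xi \cite{WX23} asks whether the set
\[
 \cF(M)=\{(x,y)\in M\times M: x,y\text{ are cospectral and not similar}\}
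\]
is empty.

Wyman and Xi showed that it is empty for a generic smooth metric. Wang,
Wyman, and Xi \cite{WWX25} showed that it is empty for flat Klein bottles,
and that on a hyperbolic surface $N_x$ determines the lengths of the
geodesic loops at $x$. The first connected counterexample, a Dirichlet
triangle, is due to Dixon, Miah, Safronov, Snyder, Vakaryuk, and Wyman
\cite{DMS26}. Fan, Kong, and Xi \cite{FKX26} then found closed
counterexamples by a pointwise version of Sunada's method \cite{Sun85}.
Their Theorem 1.3 gives, for each $g\geq3$, an orientable hyperbolic
surface of genus $g$ with $g-2$ disjoint pairs of cospectral, non-similar
points.

That theorem does not cover genus two or non-orientable surfaces. It also
does not say whether many pairwise non-similar points can share one
counting function, or whether $\cF(M)$ can be infinite. We answer these
questions. The constructions rest on the following criterion.

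\begin{theorem}[Orbit-counting principle]\label{thm:count}
Let a finite group $G$ act by isometries on a closed connected Riemannian
manifold $X$, with a subgroup $H$ acting freely. Let $z\in X$ have
stabilizer $K$, and let $a\in G$. If
\begin{equation}\label{eq:count}
 |Hz\cap\Omega|=|a^{-1}Haz\cap\Omega|
 \qquad\text{for every $K$-orbit }\Omega\subset Gz,
\end{equation}
then $Hz$ and $Haz$ are cospectral points of $X/H$. Condition
\eqref{eq:count} holds if $Gz=Hz\sqcup Haz$, and also if $a(Hz)=Haz$.
\end{theorem}

The first special case is the pointwise Sunada principle
\cite[Theorem 1.2]{FKX26}, which compares exactly two points. In the
second, $a$ carries one $H$-orbit onto another, although it need not
normalize $H$. Any number of orbits can be related in this way.

\begin{theorem}[Orientable surfaces]\label{thm:examples}
\leavevmode
\begin{enumerate}
\item There is a closed orientable hyperbolic surface of genus two with
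a pair of cospectral, non-similar points.
\item For every $g\geq3$, there is a closed orientable hyperbolic surface
of genus $g$ with $g+2$ distinct, mutually cospectral points, each similar
to at most one of the others. If $g\geq7$, no two of them are similar.
\end{enumerate}
\end{theorem}

For $g\geq3$, a single cospectral class thus contains at least $g(g+2)/2$
non-similar pairs. All these surfaces are explicit. The one of genus two
is glued from eight equilateral triangles, and the others are cyclic
triple covers of the sphere branched over roots of unity.

Our next result applies to every hyperbolic metric, with no genericity
assumption and no assumption on how the cospectral points arise.

\begin{theorem}[Finiteness]\label{thm:finite}
Let $M$ be a closed hyperbolic surface. If $M$ is orientable, then
$\cF(M)$ is finite. In general, $\cF(M)$ differs by a finite set from a
union of finitely many curves $\{(c_1(t),c_2(t)):t\in\R\}$, where
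$c_1,c_2$ are unit-speed closed geodesics with a common period.
\end{theorem}

The curves allowed here occur in every non-orientable topological type.

\begin{theorem}[Non-orientable surfaces]\label{thm:nonor}
Every closed non-orientable surface of negative Euler characteristic has
a hyperbolic metric with simple closed unit-speed geodesics $c_1,c_2$ of
the same length $\ell$ such that $c_1(t)$ and $c_2(t)$ are cospectral for
all $t\in\R/\ell\Z$, and non-similar for all but finitely many $t$.
\end{theorem}

Round spheres, round projective planes and flat tori are homogeneous, and
flat Klein bottles are treated in \cite{WWX25}. Hence \emph{a closed
surface has a metric of constant curvature for which echolocation fails
if and only if its Euler characteristic is negative}.

Finally, the size of a cospectral class is controlled by the genus alone.

\begin{theorem}[Size of a cospectral class]\label{thm:size}
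There is an absolute constant $C$ such that any set of mutually cospectral
points on a closed orientable hyperbolic surface of genus $g$ has at most
$Cg^3$ elements.
\end{theorem}

\begin{remark}[Sharpness]
The linear growth in Theorem \ref{thm:examples} is the best that one
$G$-orbit in Theorem \ref{thm:count} can give. Such an orbit descends to
a fiber of $X/H\to X/G$. This fiber has at most $168(g-1)$ points, because
a closed hyperbolic $2$-orbifold has area at least $\pi/42$. We have not
been able to replace $g^3$ by $g$ in Theorem \ref{thm:size}, or to bound
$|\cF(M)|$ in terms of the genus of an orientable surface $M$.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:orbits} proves Theorem \ref{thm:count} and gives its
hyperbolic form. Theorems \ref{thm:examples} and \ref{thm:nonor} are
proved in Sections \ref{sec:or} and \ref{sec:nonor}. Sections
\ref{sec:curves} and \ref{sec:size} prove Theorems \ref{thm:finite} and
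\ref{thm:size}; they do not depend on the constructions.

\section{Orbits and geodesic loops}\label{sec:orbits}

Write $\Pi^M_\mu$ for the kernel of the orthogonal projection onto the
$\mu^2$-eigenspace of $M$. The jump of $N_x$ at $\mu$ is
$\Pi^M_\mu(x,x)$.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Put $M=X/H$. The kernel $\Pi^M_\mu$ is the sum of $\Pi^X_\mu$ over the
deck group, and $\Pi^X_\mu$ is invariant under the diagonal action of
$G$. Therefore
\[
 \Pi^M_\mu(Hz,Hz)=\sum_{u\in Hz}\Pi^X_\mu(z,u),\qquad
 \Pi^M_\mu(Haz,Haz)=\sum_{u\in a^{-1}Haz}\Pi^X_\mu(z,u).
\]
The function $u\mapsto\Pi^X_\mu(z,u)$ is constant on $K$-orbits, so
\eqref{eq:count} makes the two sums equal.

If $a(Hz)=Haz$, then \eqref{eq:count} is immediate. Suppose that
$Gz=Hz\sqcup Haz$, and fix $\Omega$. Form a directed graph on $Gz$ with
an arrow from $bz$ to each point of $b\Omega$, for $b\in G$. This is well
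defined since $K\Omega=\Omega$. The graph is vertex-transitive, so all
in-degrees and out-degrees equal $|\Omega|$. Hence as many arrows go from
$Hz$ to $Haz$ as go back. Both sets have $|H|$ elements, so they contain
equally many internal arrows. These two numbers are $|H|\,|Hz\cap\Omega|$
and $|H|\,|Haz\cap a\Omega|$, which gives \eqref{eq:count}.
\end{proof}

From now on $M=\HH^2/\Gamma$ is a closed hyperbolic surface, possibly
non-orientable, and $\rho$ is the distance in $\HH^2$. The group
$\Isom(M)$ is finite. For $\gamma\in\Isom(\HH^2)$, set
\[
 f_\gamma(p)=\cosh\rho(p,\gamma p).
\]
In the next two lemmas, $p,q\in\HH^2$ are lifts of $x,y\in M$.

\begin{lemma}\label{lem:loops}
The points $x,y$ are cospectral if and only if the multisets
$\{f_\gamma(p)\}_{\gamma\in\Gamma}$ and
$\{f_\gamma(q)\}_{\gamma\in\Gamma}$ are equal.
\end{lemma}

\begin{proof}
Selberg's pre-trace formula reads
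\[
 \sum_{\gamma\in\Gamma}k(f_\gamma(p))=\int h_k(\lambda)\,dN_x(\lambda),
\]
where $h_k$ depends only on $k$. Taking all smooth compactly supported
$k$ shows that $N_x$ determines the multiset; this is also
\cite[Lemma 4.2]{WWX25}. Taking for $k$ the heat kernels of $\HH^2$ shows
that the multiset determines $\int e^{-t\lambda^2}dN_x$ for all $t>0$,
and hence $N_x$.
\end{proof}

The two special cases of Theorem \ref{thm:count} take the following form.

\begin{lemma}\label{lem:two}
The points $x,y$ are cospectral in each of the following situations.
\begin{enumerate}
\item A discrete group $\Lambda\supset\Gamma$ of isometries satisfies
$\Lambda p=\Gamma p\sqcup\Gamma q$.
\item A group $F\leq\Isom(M)$ fixes both $x$ and $y$, and an isometry of
the orbifold $M/F$ takes the image of $x$ to the image of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), let $\Gamma_0$ be the normal core of $\Gamma$ in $\Lambda$.
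Apply Theorem \ref{thm:count} with $X=\HH^2/\Gamma_0$,
$G=\Lambda/\Gamma_0$ and $H=\Gamma/\Gamma_0$.

In case (2), the fibers of the universal orbifold covering $\HH^2\to M/F$
over the two points are exactly $\Gamma p$ and $\Gamma q$. The given
isometry lifts to $a\in\Isom(\HH^2)$ with $ap=q$. Then
$a(\Gamma p)=\Gamma q$, and Lemma \ref{lem:loops} applies.
\end{proof}

In spectral terms, part (2) holds because a fixed point of $F$ sees only
the $F$-invariant eigenfunctions. For a reflection, this idea appears in
the slit domain of \cite{FKX26}. The homophonic drums of Buser, Conway,
Doyle, and Semmler \cite{BCDS94} are an earlier use of special points in
a Sunada construction.

\section{Orientable surfaces}\label{sec:or}

\subsection{Genus two}
Take an annulus with vertices $u_0,\dots,u_3$ on one boundary circle and
$w_0,\dots,w_3$ on the other. Divide it into the eight triangles
\begin{gather*}
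 u_0u_1w_0,\quad u_1u_2w_0,\quad u_2u_3w_0,\quad u_3w_0w_1,\\
 u_3w_1w_2,\quad u_3u_0w_2,\quad u_0w_2w_3,\quad u_0w_3w_0,
\end{gather*}
as in Figure \ref{fig:strip}. The numbers of triangles at the vertices are
\begin{equation}\label{eq:corners}
 4,2,2,4\ \text{ at }u_0,\dots,u_3,\qquad
 5,2,3,2\ \text{ at }w_0,\dots,w_3 .
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=2cm,y=1.7cm,font=\small]
\draw[thick] (0,0)--(4,0);
\draw[thick] (0,1)--(4,1);
\draw[densely dashed] (0,0)--(0,1);
\draw[densely dashed] (4,0)--(4,1);
\draw (1,0)--(0,1)--(2,0);
\draw (0,1)--(3,0)--(1,1);
\draw (3,0)--(2,1)--(4,0)--(3,1);
\foreach \pos/\lab in {0/0,1/1,2/2,3/3,4/0} {
  \fill (\pos,0) circle (1.5pt);
  \fill (\pos,1) circle (1.5pt);
  \node[below] at (\pos,0) {$u_{\lab}$};
  \node[above] at (\pos,1) {$w_{\lab}$};
}
\end{tikzpicture}
\caption{The triangulated annulus. The dashed edges are identified.}
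\label{fig:strip}
\end{figure}

Identify the four edges of each boundary circle in the torus pattern
$aba^{-1}b^{-1}$. The result $M$ is a connected sum of two tori. The $u_i$
become one vertex $x$, and the $w_i$ become one vertex $y$. By
\eqref{eq:corners}, twelve corners meet at each of them. Making every
triangle equilateral hyperbolic with angles $\pi/6$ therefore gives a
smooth hyperbolic metric on $M$. Surfaces triangulated in this way also
arise from extremal disc packings \cite{Gir18,GR26}.

The triangulation lifts to the regular tessellation of $\HH^2$ with twelve
triangles at each vertex. Its symmetry group is discrete, contains
$\Gamma$, and is transitive on the vertex set $\Gamma p\sqcup\Gamma q$.
By Lemma \ref{lem:two}(1), $x$ and $y$ are cospectral.

Let $s$ be the edge length. The Voronoi cells of the vertices are regular
$12$-gons of inradius $s/2$. So distinct vertices are at distance at least
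$s$, with equality only if they are adjacent. The shortest geodesic loops
at $x$ are thus exactly the two edges joining $x$ to itself, and likewise
at $y$. In units of $\pi/6$, the four ends of these loops divide the full
angle into parts $4,2,2,4$ at $x$ and $5,2,3,2$ at $y$, in some order. An
isometry taking $x$ to $y$ would preserve these angles, so none exists.
This proves Theorem \ref{thm:examples}(1).

\subsection{Triple covers and their branch points}
Let $g\geq3$, $n=g+2$ and $\zeta=e^{2\pi i/n}$. Choose $T\subset\Z/n\Z$
with $n+|T|\equiv0\pmod3$. Put $m_j=2$ for $j\in T$ and $m_j=1$
otherwise, and let $M$ be the compact Riemann surface of
\[
 w^3=\prod_{j\in\Z/n\Z}(z-\zeta^j)^{m_j}.
\]
The function $z$ has degree three. It is totally ramified at one point
$x_j$ over each $\zeta^j$, and it is unramified elsewhere because
$3\mid\sum m_j$. By the Riemann--Hurwitz formula, $M$ has genus $n-2=g$.
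Give $M$ its hyperbolic metric.

The deck group $F$ is generated by $\omega(z,w)=(z,e^{2\pi i/3}w)$, which
fixes each $x_j$ and rotates the tangent plane there by $2\pi m_j/3$. The
quotient $M/F$ carries the unique conformal hyperbolic metric on the
sphere with cone angle $2\pi/3$ at every $\zeta^j$. By uniqueness,
$z\mapsto\zeta z$ is an isometry of $M/F$. Lemma \ref{lem:two}(2) shows
that the $n$ points $x_j$ are mutually cospectral, for any choice of $T$.

\subsection{Excluding isometries}
Let $S_T$ be the group of maps $j\mapsto\pm j+c$ of $\Z/n\Z$ that preserve
$T$ or exchange it with its complement.

\begin{lemma}\label{lem:dihedral}
If $x_i$ and $x_j$ are similar, then $j\in S_T\,i$.
\end{lemma}

\begin{proof}
Consider the meromorphic functions on $M$ with at most a triple pole at
$x_i$ and no other pole. Pole order $1$ cannot occur. Orders $2$ and $3$
cannot both occur, since there are $g\geq2$ Weierstrass gaps at $x_i$.
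So this space is spanned by $1$ and $\psi_i=1/(z-\zeta^i)$.

Let $\varphi$ be an isometry with $\varphi(x_i)=x_j$. Either
$\psi_j\circ\varphi$ or its complex conjugate belongs to the space above.
Hence $z\circ\varphi=\nu\circ z$ for a M\"obius or anti-M\"obius map
$\nu$. This map permutes the branch values, so it preserves the unit
circle and induces a dihedral permutation $\sigma$ of the indices, with
$\sigma(i)=j$. Moreover $\varphi\omega\varphi^{-1}$ is a deck
transformation, so it equals $\omega^{\pm1}$. Comparing rotation angles
gives $m_{\sigma(k)}\equiv\pm m_k\pmod3$, with a sign independent of $k$.
Thus $\sigma\in S_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
Suppose that $n\geq9$. Choose $t\in\{3,4,5\}$ with $3\mid n+t$. Then
$n\geq t+5$. Take
\[
 T=\{0,\dots,t-2\}\cup\{t+1\}.
\]
In cyclic order, the maximal runs of $T$ and its complement have lengths
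$t-1$, $2$, $1$, $n-t-2$. An element of $S_T$ permutes the runs, so it
fixes the only run of length one. The two neighboring runs have lengths
$2$ and $n-t-2\geq3$, so the element is not a reflection. Hence $S_T$ is
trivial.

For $n=5,6,7,8$, take $T=\{0\}$, $\{0,1,3\}$, $\{0,1\}$, $\{0\}$,
respectively. Then $S_T$ preserves $\{0\}$, $\{2,3\}$, $\{0,1\}$, $\{0\}$,
respectively, and so has order at most two. In both cases Lemma
\ref{lem:dihedral} finishes the proof.
\end{proof}

\section{Non-orientable surfaces}\label{sec:nonor}

\begin{proof}[Proof of Theorem \ref{thm:nonor}]
Let $-k$ be the required Euler characteristic. Put $(b,n)=(2,k)$ if $k$ is
odd, and $(b,n)=(3,k-2)$ if $k$ is even. Remove from the Riemann sphere
$b$ round open discs with disjoint closures, and mark $n$ interior points.
Call the result $O$, and its boundary circles $B_1,\dots,B_b$. Arrange
that complex conjugation exchanges $B_1$ and $B_2$, preserves $B_3$ if it
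is present, and fixes the marked points.

Regard the marked points as cone points of order two. The orbifold Euler
characteristic of $O$ is $2-b-n/2=-k/2$. Uniformizing its double gives a
unique conformal hyperbolic metric on $O$ with geodesic boundary and cone
angles $\pi$. By uniqueness, conjugation is an isometry $\sigma$ of $O$.

Let $\widetilde O\to O$ be the double cover branched at the marked points
whose monodromy is trivial around $B_2$ and nontrivial around the other
boundary circles. It exists because $n+b-1$ is even. It is a connected
smooth hyperbolic surface with geodesic boundary and Euler characteristic
$-k$. Let $\tau$ be its deck involution, and form $M$ by identifying each
boundary point $u$ with $\tau u$.

The single circle over $B_1$ is glued to itself by a half rotation and
becomes a one-sided simple closed geodesic $c_1$. The two circles over
$B_2$ are glued to each other and become a two-sided simple closed
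geodesic $c_2$. Thus $M$ is a closed non-orientable hyperbolic surface
with $\chi(M)=-k$. The involution $\tau$ descends to $M$ and fixes $c_1$
and $c_2$ pointwise. The quotient $M/\langle\tau\rangle$ is $O$ with
mirror boundary, and $c_i$ maps isometrically onto $B_i$. Parametrize the
geodesics so that $c_2(t)$ corresponds to $c_1(t)$ under $\sigma$. By
Lemma \ref{lem:two}(2), these points are cospectral for every $t$.

If they were similar for infinitely many $t\in\R/\ell\Z$, one isometry
$\varphi$ would serve for infinitely many $t$. Then $\varphi(c_1)$ and
$c_2$ would meet in an infinite set and hence coincide. This is impossible,
since the first is one-sided and the second is two-sided.
\end{proof}

\section{Curves of cospectral pairs}\label{sec:curves}

We now prove Theorem \ref{thm:finite}. An infinite set $\cF(M)$ must
contain an analytic curve, so the main task is to classify such curves.
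By a \emph{cospectral arc} we mean a nonconstant real-analytic map
$t\mapsto(x(t),y(t))$ from an open interval to $M\times M$ with
$N_{x(t)}=N_{y(t)}$ for all $t$. We write $p(t),q(t)$ for lifts of its
components to $\HH^2$.

Realize $\HH^2$ as one sheet of $\ip pp=-1$ in Minkowski space
$\R^{2,1}$, so that $f_\gamma(p)=-\ip p{\gamma p}$. Let $\gamma$ be a
translation or glide reflection of length $\ell_\gamma>0$. Let
$\varepsilon_\gamma=\det\gamma$, let $n_\gamma$ be a unit vector orthogonal
to its axis, and put
$v_\gamma=(\cosh\ell_\gamma-\varepsilon_\gamma)^{1/2}n_\gamma$. Splitting
$w\in\R^{2,1}$ along $n_\gamma$ and $n_\gamma^\perp$ gives
\begin{equation}\label{eq:poly}
 \ip w{v_\gamma}^2=\cosh\ell_\gamma\,\ip ww-\ip w{\gamma w},
 \qquad
 \cosh\ell_\gamma=\tfrac12(\tr\gamma-\det\gamma).
\end{equation}
In particular,
\begin{equation}\label{eq:f}
 f_\gamma(p)=\cosh\ell_\gamma+\ip p{v_\gamma}^2\qquad(p\in\HH^2).
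\end{equation}
The data $\ell_\gamma$ and $\pm v_\gamma$ determine the axis and
$\varepsilon_\gamma$, and so determine $\gamma$ up to inversion.

\subsection{The two components of an arc are congruent}

\begin{lemma}\label{lem:distance}
For all $p,p'\in\HH^2$,
\[
 \sup_{\gamma\in\Gamma}\frac{f_\gamma(p)}{f_\gamma(p')}=e^{2\rho(p,p')}.
\]
\end{lemma}

\begin{proof}
The upper bound follows from
$\rho(p,\gamma p)\leq\rho(p',\gamma p')+2\rho(p,p')$.

For the lower bound, assume $p\neq p'$ and fix
$\gamma\in\Gamma\setminus\{1\}$. The orbit $\Gamma v_\gamma$ is unbounded,
as one sees by applying the powers of a translation with a different
axis. The Minkowski norm is constant on this orbit, so its asymptotic
directions are null. They form a nonempty closed $\Gamma$-invariant subset
of $\partial\HH^2$, which is all of $\partial\HH^2$ because $\Gamma$ is
cocompact. Let $\xi$ be a null vector representing the endpoint of the ray
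from $p$ through $p'$, so that $\ip p\xi/\ip{p'}\xi=e^{\rho(p,p')}$. Choose
$h_k\in\Gamma$ with $h_kv_\gamma$ tending to infinity in the direction
$\pm\xi$. By \eqref{eq:f}, the ratio for $h_k\gamma h_k^{-1}$ is
\[
 \frac{\cosh\ell_\gamma+\ip p{h_kv_\gamma}^2}
      {\cosh\ell_\gamma+\ip{p'}{h_kv_\gamma}^2}
 \longrightarrow e^{2\rho(p,p')}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:congruent}
For every cospectral arc there is $A\in\Isom(\HH^2)$ with $q(t)=Ap(t)$
for all $t$. Moreover, there is a bijection $\gamma\mapsto\gamma'$ from
$\Gamma$ to $\Gamma'=A^{-1}\Gamma A$ such that
\begin{equation}\label{eq:match}
 f_\gamma(p(t))=f_{\gamma'}(p(t))\qquad\text{for all }t.
\end{equation}
\end{lemma}

\begin{proof}
The functions $f_\gamma\circ p$ and $f_\gamma\circ q$, for
$\gamma\in\Gamma$, form a countable family of analytic functions. Two
distinct members agree at only countably many points. Hence there is
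$t_0$ such that any two members that agree at $t_0$ are identical. Lemma
\ref{lem:loops} at $t_0$ now gives a bijection $\theta$ of $\Gamma$ with
$f_\gamma\circ p=f_{\theta(\gamma)}\circ q$ for all $\gamma$. By Lemma
\ref{lem:distance},
\[
 \rho(p(s),p(t))=\rho(q(s),q(t))\qquad\text{for all }s,t.
\]
An isometry between subsets of $\HH^2$ extends to all of $\HH^2$. This
gives $A$, and we take $\gamma'=A^{-1}\theta(\gamma)A$.
\end{proof}

In particular $p$ is nonconstant. Call a cospectral arc \emph{trivial} if
there is $\varphi\in\Isom(M)$ with $y(t)=\varphi(x(t))$ for all $t$. This
is the case when $\Gamma'=\Gamma$, since $A$ then descends to $M$. As the
two groups have the same covolume, the inclusion $\Gamma\subset\Gamma'$
is enough.

\subsection{Arcs that are not geodesic}

\begin{lemma}\label{lem:curved}
If $p$ does not lie in a geodesic, then the cospectral arc is trivial.
\end{lemma}

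\begin{proof}
Up to scale, at most one nonzero quadratic form on $\R^{2,1}$ vanishes
along $p$. Indeed, two independent such forms would have a common linear
factor by B\'ezout's theorem. The analytic arc $p$ would then lie in the
zero set of that factor, and so in a geodesic.

Suppose that such a form $Q_0$ exists. It is not a multiple of the
Minkowski form, and $Q_0-s\ip\cdot\cdot$ is degenerate for at most three
values of $s$. Choose a nonzero vector in the kernel of each of these
degenerate forms, and call the set of chosen vectors $W$. If there is no
$Q_0$, let $W$ be empty.

We claim that each $\gamma\in\Gamma\setminus\Gamma'$ has
$\ip w{v_\gamma}=0$ for some $w\in W$. Put
\[
 S=\ip\cdot{v_\gamma}^2-\ip\cdot{v_{\gamma'}}^2,\qquad
 \kappa=\cosh\ell_{\gamma'}-\cosh\ell_\gamma .
\]
The form $S$ has rank at most two. By \eqref{eq:f} and \eqref{eq:match},
the form $Q=S+\kappa\ip\cdot\cdot$ vanishes along $p$. If $Q=0$, then
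comparing ranks gives $\kappa=0$ and $S=0$. Hence
$\gamma'=\gamma^{\pm1}$, contrary to $\gamma\notin\Gamma'$. So $Q$ is a
nonzero multiple of $Q_0$, and $S$ is a nonzero multiple of one of the
degenerate forms above. The corresponding $w\in W$ satisfies
\[
 \ip w{v_\gamma}v_\gamma=\ip w{v_{\gamma'}}v_{\gamma'} .
\]
If $v_\gamma$ and $v_{\gamma'}$ are independent, this gives
$\ip w{v_\gamma}=0$. If they are dependent, $S$ is a nonzero multiple of
$\ip\cdot{v_\gamma}^2$, and the same conclusion holds. This proves the
claim.

By \eqref{eq:poly}, $P(\gamma)=\prod_{w\in W}\ip w{v_\gamma}^2$ is given
by a polynomial in the matrix entries of $\gamma$. It is not identically
zero on either component of $\Isom(\HH^2)$, since the axis of a
translation or glide reflection is arbitrary. By the claim, it vanishes on
$\Gamma\setminus\Gamma'$.

Suppose that $\gamma_0\in\Gamma\setminus\Gamma'$. For $h\in\Gamma$, the
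elements $h$ and $\gamma_0h$ cannot both lie in $\Gamma'$, so
$P(h)P(\gamma_0h)=0$. On the connected group $\Isom^+(\HH^2)$, this
product of two nonzero polynomial functions is nonzero. That contradicts
the Zariski density of the lattice $\Gamma\cap\Isom^+(\HH^2)$
\cite{Bor60}. Hence $\Gamma\subset\Gamma'$.
\end{proof}

\subsection{Closed geodesics}
The next lemma is the only step that uses orientability.

\begin{lemma}\label{lem:closed}
Let $M$ be orientable. A cospectral arc whose components are unit-speed
geodesics $\R\to M$ with a common period is trivial.
\end{lemma}

\begin{proof}
Use the upper half-plane model, with $p(t)=ie^t$ and
$\Gamma,\Gamma'\subset\mathrm{PSL}_2(\R)$. If $\ell$ is the common period
and $\lambda=e^{\ell/2}$, then both groups contain
$\delta=\operatorname{diag}(\lambda,\lambda^{-1})$. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$,
\[
 2f_\gamma(p(t))=a^2+d^2+b^2e^{-2t}+c^2e^{2t}.
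\]
Say that two matrices \emph{match} if they have the same values of
$a^2+d^2$, $b^2$ and $c^2$. By \eqref{eq:match}, every element of
$\Gamma$ matches an element of $\Gamma'$. Let $R(z)=-\bar z$. This
reflection fixes each $p(t)$, and conjugation by it changes the signs of
$b$ and $c$. We shall show that
\begin{equation}\label{eq:union}
 \Gamma\subset\Gamma'\cup R\Gamma'R .
\end{equation}

First suppose that $\gamma\in\Gamma$ matches an element $\beta\in\Gamma'$,
with entries $a',b',c',d'$, for which $b'c'=bc$. Then $a'd'=ad$. So
$(b',c')=\pm(b,c)$, and $(a',d')$ is $\pm(a,d)$ or $\pm(d,a)$. It follows
that $\gamma$ is $\beta^{\pm1}$ or $R\beta^{\pm1}R$. Since matching always
gives $b'c'=\pm bc$, this settles the case $bc=0$.

Now let $bc\neq0$. The entries $a,d$ are not both zero, as $\Gamma$ has no
involution. After inverting $\gamma$ if necessary, we may assume
$a\neq0$. For $k\geq1$, choose $\beta_k\in\Gamma'$ matching
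\[
 \delta^k\gamma\delta^k=
 \begin{pmatrix}\lambda^{2k}a&b\\c&\lambda^{-2k}d\end{pmatrix}.
\]
After inverting $\beta_k$ if necessary, its diagonal entries satisfy
$|a_k|\geq|d_k|$. Then $|a_k|\to\infty$, while $|a_kd_k|\leq1+|bc|$.
Choose $j_k\in\Z$ with $1\leq\lambda^{-2j_k}|a_k|<\lambda^2$. The matrices
$\delta^{-j_k}\beta_k\delta^{-j_k}\in\Gamma'$ are bounded. By
discreteness, along a subsequence they equal one matrix, with entries
$a',b',c',d'$. Along this subsequence,
\[
 \lambda^{4j_k}a'^2+\lambda^{-4j_k}d'^2
 =\lambda^{4k}a^2+\lambda^{-4k}d^2 .
\]
Since $a,a'\neq0$ and $j_k\to\infty$, the integers $j_k-k$ are bounded.
They therefore take one value $s$ infinitely often. Comparing coefficients
gives $\lambda^{4s}a'^2=a^2$ and $\lambda^{-4s}d'^2=d^2$. Hence
$|a'd'|=|ad|$, that is, $|1+b'c'|=|1+bc|$. This excludes $b'c'=-bc$. By
the preceding paragraph, $\delta^k\gamma\delta^k\in\Gamma'\cup R\Gamma'R$
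for these $k$. Both groups contain $\delta$, and \eqref{eq:union} follows.

A group is not the union of two proper subgroups. So $\Gamma$ is contained
in $\Gamma'$ or in $R\Gamma'R$, and the inclusion is an equality by
covolume. Thus $A$ or $AR$ normalizes $\Gamma$. Each of them sends $p(t)$
to $q(t)$.
\end{proof}

\subsection{The set of all pairs}
We use three standard facts about a compact real-analytic Riemannian
manifold. Its ring of analytic functions is Noetherian \cite{Fri67}. A
semianalytic subset is a finite disjoint union of connected analytic
submanifolds, called strata \cite[\S2]{BM88}. A semianalytic subset of
dimension at most one has finite length; this follows from the
Cauchy--Crofton formula and the uniform bound on the number of components
of its hyperplane sections \cite[\S3]{BM88}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The cospectral pairs are the common zeros of the analytic functions
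$\Pi^M_\mu(x,x)-\Pi^M_\mu(y,y)$ on $M\times M$, and finitely many of these
functions suffice. Removing the graphs of the finitely many isometries of
$M$ leaves $\cF(M)$. So $\cF(M)$ is semianalytic; fix a finite
stratification of it. No arc in $\cF(M)$ is trivial.

By Lemma \ref{lem:congruent}, the two components of a tangent vector to a
stratum have equal length. Hence the first projection to $M$ is an
immersion on each stratum. On a stratum of dimension at least two it would
be a local diffeomorphism. That stratum would contain an arc lying over a
piece of a small metric circle, contrary to Lemma \ref{lem:curved}. Thus
$\cF(M)$ has dimension at most one, and so has finite length.

A one-dimensional stratum is the image of a cospectral arc. By Lemma
\ref{lem:curved}, $p$ lies in a geodesic line of $\HH^2$. By analyticity,
the identities $f_\gamma=f_{\gamma'}$ of \eqref{eq:match} hold on the
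whole line. Projecting the line and its image under $A$, we obtain
unit-speed geodesics $c_1,c_2:\R\to M$ such that $c=(c_1,c_2)$ contains
the stratum. By Lemma \ref{lem:loops}, $c(t)$ is a cospectral pair for all
$t$.

For $\varphi\in\Isom(M)$, the analytic equation $c_2(t)=\varphi(c_1(t))$
fails on the stratum, so its solutions have no accumulation point in $\R$.
Thus $c(t)\in\cF(M)$ outside a closed discrete set of times. Now $c$ is a
geodesic of $M\times M$. If it were not periodic, it would have only
countably many self-intersections, and its image would have infinite
length. So $c$ is periodic, and all but finitely many of its points lie in
$\cF(M)$. This proves the general statement.

If $M$ is orientable, Lemma \ref{lem:closed} would make $c$ trivial. Hence
every stratum is a point, and $\cF(M)$ is finite.
\end{proof}

\section{The size of a cospectral class}\label{sec:size}

Let $M$ be orientable of genus $g$. In this section $C$ denotes absolute
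constants. Fix an absolute $\eta\in(0,1)$ so small that the elements of
$\Gamma$ moving any given point by at most $\eta$ generate a cyclic group.
There are at most $3g-3$ primitive closed geodesics of length at most
$\eta$. Both facts follow from the collar theorem
\cite[Chapter 4]{Bus92}.

If $\alpha$ is a translation of length $\ell$ and $p$ is at distance $r$
from its axis, then
\begin{equation}\label{eq:powers}
 \sinh\frac{\rho(p,\alpha^kp)}2=\sinh\frac{|k|\ell}2\,\cosh r .
\end{equation}
For $p\in\HH^2$, choose $\alpha_p\in\Gamma\setminus\{1\}$ moving $p$ the
least, and then $\beta_p\in\Gamma\setminus\langle\alpha_p\rangle$ moving
$p$ the least. Call their displacements $L_1(p)$ and $L_2(p)$. These
numbers depend only on the image of $p$ in $M$. By \eqref{eq:powers},
$\alpha_p$ is primitive, so $\alpha_p$ and $\beta_p$ have different axes.

The plan is to count the possible pairs $(\alpha_p,\beta_p)$. We need two
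lemmas.

\begin{lemma}\label{lem:three}
On a finite set of mutually cospectral points, $L_1$ is constant and $L_2$
takes at most three values.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:loops}, all the points have the same multiset of loop
lengths, so $L_1$ is constant. Let $p_0$ maximize $L_2$, and put
$d_k=\rho(p_0,\alpha_{p_0}^kp_0)$. The positive lengths below $L_2(p_0)$
are exactly the numbers $d_1<d_2<\cdots$ in that range, each with
multiplicity two. If $L_2(p)<L_2(p_0)$ at another point of the set, then
$L_2(p)=d_k$ for some $k$.

Suppose that $k\geq3$. Then $\alpha_p$ and $\alpha_p^2$ move $p$ by $d_1$
and $d_2$. These two numbers determine $\ell$ and $r$ in
\eqref{eq:powers}, so $\alpha_p^{\pm k}$ move $p$ by $d_k$. So do
$\beta_p^{\pm1}$, which contradicts multiplicity two. Hence
$L_2(p)\in\{d_1,d_2,L_2(p_0)\}$.
\end{proof}

\begin{lemma}\label{lem:thick}
If $L_1(z)\geq\eta$, then $L_2(z)\leq2\log g+C$, and for every $R$,
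\[
 \#\{\gamma\in\Gamma\setminus\{1\}:\rho(z,\gamma z)\leq R\}
 \leq Ce^{R-L_1(z)/2}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_z$. Let $u$ be the unit vector at $z$ pointing directly
away from the axis of $\alpha$, or either normal if $z$ is on the axis.
Distance to the axis is convex, so for $k\neq0$ the direction of
$\alpha^kz$ makes an angle at least $\pi/2$ with $u$. The half-plane of
points at least as close to $\alpha^kz$ as to $z$ has distance at least
$\eta/2$ from $z$. It is therefore seen from $z$ within angle
$\pi/2-\theta$ of the direction of $\alpha^kz$, where $\theta>0$ depends
only on $\eta$.

Consider the open sector at $z$ of radius $L_2(z)/2$ and half-angle
$\theta$ about $u$. It misses all these half-planes. By the definition of
$L_2$, it also misses the half-planes of the elements outside
$\langle\alpha\rangle$. So it lies in the Dirichlet domain of $\Gamma$ at
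$z$, and
\[
 2\theta\bigl(\cosh(L_2(z)/2)-1\bigr)\leq4\pi(g-1).
\]
This gives the first bound.

The open balls of radius $L_1(z)/2$ about the points $\gamma z$ are
disjoint. If $0<\rho(z,\gamma z)\leq R$, the ball about $\gamma z$
contains, on the side facing $z$, a ball of radius $\eta/4$ lying within
distance $R-L_1(z)/2+\eta/2$ of $z$. Comparing areas gives the second
bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
It suffices to bound a finite cospectral set $Y$. By Lemma
\ref{lem:three}, we may assume that $L_1$ and $L_2$ are constant on $Y$.
If $\alpha$ and $\beta$ have different axes, the equations
\[
 \rho(p,\alpha p)=L_1,\qquad\rho(p,\beta p)=L_2
\]
have at most eight solutions. Indeed, each defines at most two curves
equidistant from its axis, and in the disc model such curves about
different axes lie on different circles or lines. So it is enough to choose
lifts $p$ of the points of $Y$ for which at most $Cg^3$ pairs
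$(\alpha_p,\beta_p)$ occur.

Suppose first that $L_1\geq\eta$. By area, a maximal $1$-separated subset
of $Y$ has at most $Cg$ points. Fix a lift of each of them. Every point of
$Y$ has a lift $p$ within distance $1$ of one of these lifts $z$. Then
$\alpha_p$ and $\beta_p$ move $z$ by at most $L_1+2$ and $L_2+2$,
respectively. By Lemma \ref{lem:thick}, the number of pairs for each $z$
is at most
\[
 Ce^{L_1/2}\,e^{L_2-L_1/2}=Ce^{L_2}\leq Cg^2 .
\]

Now suppose that $L_1<\eta$. We can choose the lifts so that $\alpha_p$ is
one of at most $3g-3$ elements. Fix one of them, $\alpha$, of length
$\ell$, and let
\[
 U=\{z\in\HH^2:\rho(z,\alpha z)\leq\eta\}.
\]
This is a convex neighborhood of the axis. By the choice of $\eta$, it is
disjoint from $\beta U$ for $\beta\in\Gamma\setminus\langle\alpha\rangle$.
Also $L_1(z)=\eta$ for $z\in\partial U$, with the minimum attained by
$\alpha$. Let $\tau:\HH^2\to\R$ be the arclength coordinate of the
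orthogonal projection to the axis. Let $z_+,z_-$ be the two points of
$\partial U$ with $\tau=0$. Translating by a power of $\alpha$, we may
assume that each lift $p$ with $\alpha_p=\alpha$ has $|\tau(p)|\leq\ell/2$.

Put $\beta=\beta_p$. By minimality, $\beta p$ and $\beta^{-1}p$ are at
least as close to $p$ as to $\alpha^{\pm1}p$. They therefore lie in the
convex strip $|\tau-\tau(p)|\leq\ell/2$. The segment $[p,\beta p]$ leaves
$U$ at a point $u$ and enters $\beta U$ at a point $\beta u'$, where
$u'\in[p,\beta^{-1}p]$. Both $u$ and $u'$ lie on $\partial U$ and have
$|\tau|\leq\ell$. Hence each is within distance $\eta$ of $z_+$ or $z_-$.

Let $D=\rho(p,\partial U)$, attained at $z\in\partial U$. Lemma
\ref{lem:thick} applies at $z$ and gives
\[
 2D+\rho(u,\beta u')\leq L_2(p)\leq2D+L_2(z)\leq2D+2\log g+C .
\]
It follows that $\rho(z_i,\beta z_j)\leq2\log g+C$ for some
$i,j\in\{+,-\}$. The orbit $\Gamma z_j$ is $\eta$-separated, so at most
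$Cg^2$ elements $\beta$ satisfy this. Summing over $\alpha$ completes the
proof.
\end{proof}

\end{document}
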